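# Nonnegative matrix factorization without pure samples: polynomial time near the identifiability threshold, hardness at it

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nonnegative matrix factorization can be computed in polynomial time if every source has a pure sample. It is identifiable under the much weaker *sufficiently scattered condition* (SSC). We prove that recovery under the SSC is NP-hard under randomized reductions. We then give polynomial-time algorithms for exact recovery whenever the uniform purity of the data exceeds the SSC threshold by a factor $1+o(1)$, as the number of sources grows. They need no pure samples, genericity or distributional model. The main algorithm is stable under small noise. It also yields consistent source apportionment from ergodic data without separability.

## 1. Introduction

### 1.1 The problem

We observe $Y=WH$. Row $w_i$ of $W\in\mathbb R_+^{n\times K}$ holds the intensities of $K\ge3$ sources in record $i$. The profile matrix $H\in\mathbb R^{K\times J}$ has rank $K$. In source apportionment the target is the attribution matrix
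$$\Phi_{kj}=\frac{\mu_kH_{kj}}{\sum_l\mu_lH_{lj}},$$
where $\mu$ is the mean intensity.

Jin et al. [1] show that $\Phi$ is identifiable and consistently estimable if every source sometimes appears almost alone. Their consistent estimator searches all $K$-subsets of the vertices of the data hull. We ask whether the sources can be recovered efficiently when no record is close to pure.

Norms are Euclidean unless marked otherwise, and $\mathbf 1$ is the all-ones vector.

**Definition.** Let $1\le q\le\sqrt{K-1}$. A closed convex cone in $\mathbb R_+^K$ is *$q$-scattered* if it contains every $x\ge0$ with $\|x-\mathbf 1\|\le q$. We call $W$ $q$-scattered if the cone generated by its rows is.

The ball of radius $q$ about $\mathbf 1$ generates the cone $\{x:\langle\mathbf 1,x\rangle\ge p\|x\|\}$, where $p=\sqrt{K-q^2}$. So this is the $p$-SSC studied in [6]. Equivalently, the *uniform purity* of [3] is at least $\gamma=(K-q^2)^{-1/2}$. The two ends of the scale are the standard conditions [6, §2]:

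- Purity $\gamma=1$, or $q=\sqrt{K-1}$, is *separability*: every source has a pure record.
- Purity $\gamma>\gamma_0:=(K-1)^{-1/2}$, or $q>1$, is the SSC of [2].

Scattering depends on the scaling of the columns of $W$, and two normalizations are standard. We call $W$ *balanced* if every column has mean one, which is the normalization of [5] up to a constant. This choice does not depend on measurement units. We call $W$ *stochastic* if every row sums to one [3, 4].

### 1.2 Best previous results

**Identifiability.** In either normalization, the SSC implies that the true factorization is the unique minimum-volume factorization, up to permutation [3, 4, 5]. Barbarino, Gillis and Saha [6] proved that, in the stochastic normalization, a global volume minimizer has error $O(\sqrt\varepsilon)$ under noise of size $\varepsilon$. Their bound is linear in $\varepsilon$ near separability. These results do not compute the minimizer.

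**Algorithms.** Separable and nearly separable instances are solvable in polynomial time; see Arora, Ge, Kannan and Moitra [8] and the book [7]. Under the SSC, the inscribed-ellipsoid method of Lin et al. [9] is exact, but it enumerates the facets of the data hull, which can be exponentially many. Polynomial algorithms beyond separability use assumptions that scattering does not imply. Examples are filled faces in general position [10], uniform sampling [11], and independent sparse coefficients [12].

**Hardness.** Exact NMF [13], finding a minimum-volume enclosing simplex [14], and testing the SSC [2] are NP-hard. These results do not address recovery when the SSC is promised.

To our knowledge, the complexity of recovery under the SSC was open. We also know of no polynomial-time guarantee from scattering alone outside the nearly separable range.

### 1.3 New results

Below, $C$ denotes sufficiently large absolute constants. Running times refer to rational input. To *recover* the factorization means to output $W$ and $H$ exactly, up to a permutation of the sources.

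**Theorem 1 (main algorithm).** A deterministic polynomial-time algorithm recovers the factorization whenever $W$ is balanced and $q$-scattered with
$$q\ \ge\ C\min\{(K\log n)^{1/4},\ K^{1/3}\}.$$

**Theorem 2 (stochastic normalization).** Given $q\ge C$, a randomized algorithm recovers the factorization with probability at least $2/3$ whenever $W$ is stochastic and $q$-scattered. Its running time is $2^{O(K/q^2)}$ times a polynomial in the input size.

**Theorem 3 (hardness).** Unless $\mathrm{NP}=\mathrm{RP}$, no randomized polynomial-time algorithm recovers the factorization under the SSC. This holds even if $H\ge0$, $W$ is stochastic, $KW$ is balanced, and $q=\sqrt{K/(K-1)}$. Under the randomized exponential time hypothesis, time $2^{o(K)}$ times a polynomial is also impossible.

By [3, 4, 5], Theorems 1–3 apply equally to finding the global minimum-volume factorization. On the purity scale they read as follows.

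| Guaranteed purity | Recovery |
|---|---|
| $1$, or nearly $1$ | polynomial (known) |
| $(1+C/\log K)\,\gamma_0$, stochastic | polynomial (Theorem 2) |
| $(1+CK^{-1/3})\,\gamma_0$, balanced | polynomial (Theorem 1) |
| $(1-(K-1)^{-2})^{-1/2}\,\gamma_0$, either | hard (Theorem 3) |

**Theorem 4 (noise and consistency).**

(a) Let $W$ satisfy the hypotheses of Theorem 1. Suppose we observe $x_i=A(w_i+\xi_i)\in\mathbb R^K$, where $A$ is unknown and invertible, $\|\xi_i\|\le\varepsilon\|w_i\|_1$, and $\varepsilon\le K^{-C}$. The errors may be adversarial. A randomized polynomial-time algorithm finds, with high probability, a matrix $T$ such that every row of $TA-I$ has norm $O(K\varepsilon)$, after the rows of $T$ are permuted.

(b) Let $(w_i)$ be stationary and ergodic with finite positive mean $\mu$. Let $H\ge0$ have rank $K$ and no zero column. Suppose the closed convex cone generated by the support of $(w_{1k}/\mu_k)_k$ is $(1+g)$-scattered for some $g>0$. Then $\Phi$ is identifiable among such models, up to row order. Given $g$, it has a strongly consistent estimator.

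The separability assumption of [1] implies that the cone in (b) is the whole orthant.

Theorem 1 has two ingredients. Section 3 approximates the largest Euclidean norm in a polytope with $n$ inequalities within a factor $O((K\log n)^{1/4})$. This may be of independent interest. For bodies given by an oracle, the best polynomial-time factor is of order $\sqrt{K/\log K}$ [15, 16], and the $O(\sqrt{\log n})$ bound of [17] needs central symmetry. Section 4 shows that any approximation factor below $q$ suffices for exact recovery.

We use standard facts about linear programming and the ellipsoid method [23]. Optimization over a polytope always returns an optimal vertex.

## 2. The dual polytope

Select $K$ independent columns of $Y$. The records become $x_i=Aw_i\in\mathbb R^K$, with $A$ unknown and invertible. Let $\bar x$ be their mean, and put
$$D=\{y:\langle x_i,y\rangle\ge0\ \ \forall i\},\qquad Q=\{y\in D:\langle\bar x,y\rangle=1\},\qquad h(v)=\max_{y\in Q}\langle v,y\rangle .$$
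Since the $x_i$ span $\mathbb R^K$, we have $\langle\bar x,y\rangle>0$ on $D\setminus\{0\}$. So $Q$ is a polytope that generates $D$.

The *hidden coordinates* are $x\mapsto A^{-1}x$ and $y\mapsto A^\top y$. In them, $x_i=w_i$, and the rows of $A^{-1}$ become the standard basis vectors $e_1,\dots,e_K$. Finding these vectors solves the problem: $W_{ik}=\langle x_i,e_k\rangle$, and $H$ follows by linear algebra. Define
$$P_q=\operatorname{conv}\big(\{e_1,\dots,e_K\}\cup\{y:\|y\|\le1/q\}\big).$$
The next lemma is a form of the duality in [6].

**Lemma 5.** Let $W$ be balanced. In hidden coordinates, every $e_k$ lies in $Q$, and $W$ is $q$-scattered if and only if $Q\subseteq P_q$.

*Proof.* Here $\bar x=\mathbf 1$, so $e_k\in Q$. The support function of $P_q$ is $t(v)=\max\{\max_kv_k,\|v\|/q\}$. Scattering says that $\mathbf 1-v\in\operatorname{cone}(w_i)$ whenever $t(v)\le1$. By Farkas' lemma, this membership is equivalent to $h(v)\le1$. So scattering is equivalent to $h\le t$. ∎

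## 3. Finding a long point in a polytope

Write $\|y\|_N^2=y^\top Ny$. This section needs no scattering assumption.

**Proposition 6.** Let rational $x_1,\dots,x_n$ span $\mathbb R^K$, and suppose $Q$ is nonempty. Given a rational $N\succ0$, one can find in deterministic polynomial time a vertex $y$ of $Q$ with
$$\|y\|_N\ge\frac1\alpha\max_{z\in Q}\|z\|_N,\qquad \alpha=C\min\{(K\log n)^{1/4},K^{1/3}\}.$$

*Proof.* Any point $y\in Q$ can be replaced by a vertex that is at least as long, by maximizing $\langle Ny,\cdot\rangle$. Rounding the diagonal in an $LDL^\top$ decomposition gives rational coordinates in which $\|\cdot\|_N$ is Euclidean up to a factor 2. So assume $N=I$. Let $R=\max_Q\|y\|$ and $b=\lceil\log_2(n+1)\rceil$.

**A relaxation.** Solve the following linear program over symmetric matrices $M$. It is the product relaxation of Sherali and Adams [18].
$$\max\ \operatorname{tr}M\quad\text{subject to}\quad x_i^\top Mx_j\ge0\ \ \forall i,j,\qquad \bar x^\top M\bar x=1 .$$
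The feasible set is bounded, because the nonnegative numbers $x_i^\top Mx_j$ sum to $n^2$ and determine $M$. It contains $yy^\top$ for every $y\in Q$. Hence the optimum satisfies $\operatorname{tr}M\ge R^2$.

Each $Mx_i$ lies in $D$. Write $Mx_i=m_iy_i$ with $m_i\ge0$ and $y_i\in Q$. Put $y_0=M\bar x\in Q$ and $r=\max_{0\le i\le n}\|y_i\|$.

**A duality bound.** For $s\in\mathbb R^K$, let $\omega(s)=\max_{y\in Q}|\langle s,y\rangle|$. Farkas' lemma gives
$$s=h(s)\bar x-\sum_i\lambda_ix_i,\qquad\lambda_i\ge0.$$
Therefore $Ms=h(s)y_0-\sum_i\lambda_im_iy_i$. Pairing this with $\bar x$ gives
$$\sum_i\lambda_im_i=h(s)-\langle s,y_0\rangle\le2\omega(s).$$
Pairing it with $s$ then gives
$$s^\top Ms\le3\,\omega(s)\max_{0\le i\le n}|\langle s,y_i\rangle|.\tag{1}$$

**Choosing $s$.** For uniform $s\in\{\pm1\}^K$, we have $\mathbb E\,s^\top Ms=\operatorname{tr}M$. Also $\mathbb E\langle s,y_i\rangle^{2b}\le(2b-1)!!\,r^{2b}\le b^br^{2b}$. Thus
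$$\frac{s^\top Ms}{\operatorname{tr}M}-\sum_{i=0}^n\Big(\frac{\langle s,y_i\rangle^2}{4br^2}\Big)^b$$
has mean at least $1-(n+1)4^{-b}\ge1/2$. The method of conditional expectations finds a sign vector for which it is at least $1/2$. The required moments are computed exactly in polynomial time, by adding one coordinate at a time.

For this $s$, put $t=\max_i|\langle s,y_i\rangle|/(2r\sqrt b)$. By (1),
$$(\tfrac12+t^{2b})\operatorname{tr}M\le6\,\omega(s)\,r\sqrt b\;t.$$
In particular $t>0$. Since $\frac12+t^{2b}\ge t/2$, we obtain $R^2\le12\,\omega(s)\,r\sqrt b$.

Two linear programs find $z\in Q$ attaining $\omega(s)$, and $\omega(s)\le\sqrt K\|z\|$. Hence
$$R^2\le12\sqrt{Kb}\;r\,\|z\|.$$
One of $z,y_0,\dots,y_n$ therefore achieves the ratio $\sqrt{12}\,(Kb)^{1/4}$. This is $O(K^{1/3})$ if $b\le K^{1/3}$.

**Large $b$.** If $b>K^{1/3}$, also run the standard net method (see [15]). Split the coordinates into $\lceil K/b\rceil$ blocks of size at most $b$. Optimize along every integer vector of norm at most $3\sqrt b$ that is supported in one block. There are $2^{O(b)}$ such vectors per block.

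Every unit vector $u$ supported in a block has cosine at least $1/2$ with one of them, as one sees by rounding $2\sqrt b\,u$. A longest point of $Q$ has norm at least $R/\sqrt{\lceil K/b\rceil}$ on some block. So this method has ratio $2\sqrt{\lceil K/b\rceil}=O(K^{1/3})$. ∎

## 4. From long points to the hidden basis

Call $Q$ *$(q,\varepsilon)$-good* if, in hidden coordinates, every $e_k$ is within $\varepsilon$ of $Q$ and every point of $Q$ is within $\varepsilon$ of $P_q$. An *$\alpha$-oracle* takes $N\succ0$ and returns a vertex of $Q$ whose $N$-norm is within a factor $\alpha\ge1$ of the maximum.

**Proposition 7.** Let $0<g\le1$ be rational, and let $q=(1+g)\alpha\le\sqrt K$. Suppose $Q$ is $(q,\varepsilon)$-good with $\varepsilon\le(g/K)^C$. Given an $\alpha$-oracle, one can find $K$ points that, with probability at least $1-\beta$, are within $O(\varepsilon/g)$ of $e_1,\dots,e_K$ in some order. The time and the number of oracle calls are polynomial in the input size, $1/g$ and $\log(1/\beta)$. For $\varepsilon=0$ the algorithm is deterministic.

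The algorithm maintains a quadratic form and repeatedly shrinks it along a long point, as in the Wynn–Fedorov iteration for optimal design (see [19]). Each step either reveals a new $e_k$, or reduces a weighted trace too quickly relative to the determinant.

All operations commute with linear changes of coordinates, and the oracle is used only through its guarantee. We may therefore analyze the algorithm in hidden coordinates. Put
$$\eta=c_0g^4/K,\qquad\delta=\eta/(2K),$$
where $c_0\le1/32$ is a small absolute constant. We take $C$ large enough that $\varepsilon$ is negligible in the estimates below. In particular, $\varepsilon\le\delta$.

### 4.1 Initialization and polishing

With polynomially many linear programs one can find a 2-approximate barycentric spanner [20]. This is an invertible matrix $Z$, whose columns are vertices of $Q$, such that $Z^{-1}Q\subseteq[-2,2]^K$.

Points of $Q$ have norm at most $1+\varepsilon$. Moreover, $Q$ contains the columns of a matrix $I+E$ with $\|E\|\le\varepsilon\sqrt K\le1/2$, and $\|Z^{-1}(I+E)\|\le2K$. Thus
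$$\|Z\|\le2\sqrt K,\qquad\|Z^{-1}\|\le4K.\tag{2}$$

**Lemma 8.** Suppose $v_k-\max\{\max_{l\ne k}v_l,\|v\|/q\}\ge\Delta>0$. Then every maximizer of $\langle v,\cdot\rangle$ on $Q$ is within $\varepsilon(1+4\|v\|/\Delta)$ of $e_k$.

*Proof.* A maximizer is within $\varepsilon$ of a point $\bar y=(1-\lambda)e_k+\lambda z$, where $z$ lies in the convex hull of the other $e_l$ and the ball of radius $1/q$. Then
$$v_k-\lambda\Delta\ge\langle v,\bar y\rangle\ge v_k-2\varepsilon\|v\|.$$
Finally, $\|\bar y-e_k\|\le2\lambda$. ∎

To *polish* a vector $v$ with $h(v)>0$, draw $r$ uniformly from $\{1/K^2,2/K^2,\dots,1\}^K$. Return a vertex of $Q$ maximizing $\langle v',\cdot\rangle$, where
$$v'=v+\zeta\,h(v)\,Z^{-\top}r,\qquad\zeta=\eta/(16K^2).$$
When $\varepsilon=0$, use $v'=v$ instead.

**Lemma 9.** Suppose $\|v\|\le(1-\eta)\,q\,h(v)$. With probability at least $1/2$, polishing returns a point within $\delta$ of some $e_k$ with $v_k\ge(1-\eta)h(v)$. If $\varepsilon=0$, it always does.

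*Proof.* Write $h=h(v)$. If $\varepsilon=0$, then $\|v\|/q<h$ implies that the optimal face is $\operatorname{conv}\{e_k:v_k=h\}$. This proves the last claim.

In general, (2) gives $\|v'-v\|\le\eta h/4$. Hence $\|v'\|/q\le(1-3\eta/4)h$, and $\|v'\|\le\sqrt Kh$. Goodness gives
$$\max\{\max_kv'_k,\|v'\|/q\}\ge h(v')-\varepsilon\|v'\|\ge h-(1+\varepsilon)\frac{\eta h}4-\varepsilon\sqrt Kh\ge\Big(1-\frac\eta2\Big)h.$$
So the largest coordinate $v'_k$ exceeds $\|v'\|/q$ by at least $\eta h/4$, and $v_k\ge(1-\eta)h$.

It remains to exclude near ties. Let $\tau=\zeta/(8K^3)$ and $j\ne l$. By (2), some entry of $Z^{-1}(e_j-e_l)$ has magnitude at least $1/(2K)$. Fix all coordinates of $r$ except the corresponding one. The event $|v'_j-v'_l|\le\tau h$ confines that coordinate to an interval of length $4K\tau/\zeta<1/K^2$. So it has probability at most $1/K^2$.

With probability at least $1/2$, no pair $j,l$ has this event. Lemma 8 then applies with $\Delta=\tau h$, giving distance at most $\varepsilon(1+4\sqrt K/\tau)\le\delta$. ∎

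### 4.2 The main loop

Start with the list $\mathcal L$ of columns of $Z$, and with $N=(ZZ^\top)^{-1}$. Perform $\lceil CK^4g^{-2}\log K\rceil$ rounds of the following steps.

1. Call the oracle on $N$ and add its output to $\mathcal L$.
2. Choose $y\in\mathcal L$ with the largest $\sigma=\|y\|_N$. Put $v=Ny$.
3. Polish $v$ independently $O(\log(K/(g\beta)))$ times, and add the outputs to $\mathcal L$.
4. Replace $N$ by $N-\theta vv^\top/\sigma^2$, where $g/(32K)\le\theta\le g/(8K)$.

Step 4 keeps $N$ positive definite and multiplies its determinant by $1-\theta$.

To control bit sizes, implement step 4 by adding $tyy^\top$ to $N^{-1}$. Here $t$ is a power of two with $t\sigma^2\in[g/(16K),g/(8K)]$, so that $\theta=t\sigma^2/(1+t\sigma^2)$. Each $y$ is a vertex of $Q$, and $N$ shrinks by at most a factor 2 per round. So all numbers have polynomial size.

With probability at least $1-\beta$, step 3 achieves the conclusion of Lemma 9 in every round where its hypothesis holds. Assume this happens.

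**Lemma 10.** At the end, $\mathcal L$ contains a point within $\delta$ of every $e_k$.

*Proof.* Let $S$ be the set of $k$ for which $\mathcal L$ currently contains such a point. Put $d_k=1$ for $k\in S$ and $d_k=q^{-2}$ otherwise. Define
$$\Psi=\sum_kd_kN_{kk},\qquad\Lambda=\log\Psi-\frac1K\log\det N .$$
These quantities appear only in the analysis.

Since $q^2\le K$, we have $\Psi\ge\operatorname{tr}N/K\ge(\det N)^{1/K}$. So $\Lambda\ge0$ always. Initially $\Lambda=O(\log K)$, by (2). At most $K$ rounds enlarge $S$, and each of them raises $\Lambda$ by at most $1+\log K$.

Consider a round in which $S$ does not grow and $|S|<K$. We show that $\Lambda$ falls by at least $g^2/(256K^3)$. Given the number of rounds, this proves the lemma.

*An upper bound on $\Psi$.* The oracle guarantee gives $\sqrt{N_{kk}}\le\alpha\sigma+\varepsilon\sqrt{\operatorname{tr}N}$ for all $k$. Summing squares yields $\sqrt{\operatorname{tr}N}\le2\sqrt K\alpha\sigma\le2K\sigma$. It follows that $\sqrt{N_{kk}}\le(1+\eta)\alpha\sigma$ for all $k$.

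For $k\in S$, the choice of $y$ gives the better bound
$$\sqrt{N_{kk}}\le\sigma+\delta\sqrt{\operatorname{tr}N}\le(1+\eta)\sigma.$$
Since $\alpha^2/q^2=(1+g)^{-2}\le1-g/2$ and $|S|<K$,
$$\Psi\le(1+\eta)^2\sigma^2\,(K-g/2).\tag{3}$$

*A lower bound on the decrease.* We claim that
$$\sum_kd_kv_k^2\ge(1-\eta)^2\sigma^4.\tag{4}$$
Note that $h(v)\ge\langle v,y\rangle=\sigma^2$. If $\|v\|>(1-\eta)qh(v)$, then (4) follows from $d_k\ge q^{-2}$. Otherwise, polishing finds a point within $\delta$ of some $e_k$ with $v_k\ge(1-\eta)\sigma^2$. Since $S$ does not grow, $k\in S$. Thus $d_k=1$, and (4) follows again.

Step 4 lowers $\Psi$ by $\theta\sigma^{-2}\sum_kd_kv_k^2$. By (3), (4) and $\eta\le g/(32K)$, the relative decrease is at least
$$\frac{\theta(1-\eta)^2}{(1+\eta)^2(K-g/2)}\ge\frac\theta K(1-4\eta)\Big(1+\frac g{2K}\Big)\ge\frac\theta K\Big(1+\frac g{4K}\Big).$$
Using $-\log(1-\theta)\le\theta+\theta^2$, the change in $\Lambda$ is at most
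$$-\frac\theta K\Big(\frac g{4K}-\theta\Big)\le-\frac{g^2}{256K^3}.\qquad∎$$

### 4.3 Selecting the basis

We finish the proof of Proposition 7 by picking out the right points of $\mathcal L$. Compute probability weights $\pi$ on $\mathcal L$ such that
$$M=K\sum_{y\in\mathcal L}\pi_y\,yy^\top\quad\text{satisfies}\quad y^\top M^{-1}y\le1+\eta\quad\text{for all }y\in\mathcal L.$$
This takes polynomial time [19]. For example, start with uniform weights, and repeatedly move a fraction $\eta/(4K)$ of the mass to a violating point. Each move raises $\log\det M$ by $\Omega(\eta^2)$, and the total possible increase is $O(K\log|\mathcal L|)$.

Now set $N=M^{-1}$. We have $\operatorname{tr}M\le K(1+\varepsilon)^2$. Lemma 10 gives $\sqrt{N_{kk}}\le\sqrt{1+\eta}+\delta\sqrt{\operatorname{tr}N}$, so $\operatorname{tr}N\le K(1+O(\eta))$. The eigenvalues $\nu_j$ of $N$ therefore satisfy
$$\sum_j(\nu_j+\nu_j^{-1}-2)=O(K\eta)=O(c_0g^4).$$
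Fix a small absolute constant $c_1$, and put $\kappa=c_1g^2$. For $c_0$ sufficiently small, it follows that $\|N-I\|\le\kappa$.

Keep the points $y\in\mathcal L$ with $y^\top Ny\ge1-2\kappa$. Every point within $\delta$ of some $e_k$ is kept.

Conversely, let $y$ be kept. It is within $\varepsilon$ of a point $a+\lambda z$ of norm at least $1-4\kappa$, where $a\ge0$, $\|a\|_1=1-\lambda$, and $\|z\|\le1/q\le1-g/2$. The triangle inequality gives $\lambda\le8\kappa/g$, and then
$$\max_ka_k\ge\|a\|^2\ge1-24\kappa/g.$$
So both $y$ and $Ny$ are within $O(c_1g)$ of one $e_k$.

The kept points thus form $K$ well-separated clusters, which can be read off from their $N$-distances. Choose one $y$ from each cluster and maximize $\langle Ny,\cdot\rangle$ over $Q$. For small $c_1$, Lemma 8 applies with $\Delta=g/4$. The outputs are within $O(\varepsilon/g)$ of the $e_k$. This proves Proposition 7. ∎

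## 5. Proofs of Theorems 1 and 4

**Proof of Theorem 1.** Let $\alpha$ be the factor in Proposition 6. The hypothesis ensures $q\ge2\alpha$. By Lemma 5, $Q$ is $(2\alpha,0)$-good. Proposition 7 with $g=1$ finds the $e_k$ exactly and deterministically. ∎

**Proof of Theorem 4(a).** Let $\widehat D$ and $\widehat Q$ be formed from the noisy records, and work in hidden coordinates. The mean record is $\mathbf 1+\bar\xi$, with $\|\bar\xi\|\le K\varepsilon$.

The vector $e_k+2\varepsilon\mathbf 1$ lies in $\widehat D$, and its pairing with $\mathbf 1+\bar\xi$ is $1+O(K\varepsilon)$. So $e_k$ is within $O(K\varepsilon)$ of $\widehat Q$.

If $y\in\widehat Q$, then $y'=y+\varepsilon\|y\|\mathbf 1$ lies in $D$, and
$$1\le\langle\mathbf 1,y'\rangle\le1+2K\varepsilon\|y\|.$$
The point $y'/\langle\mathbf 1,y'\rangle$ lies in $Q\subseteq P_q$, so it has norm at most one. It follows that $\|y\|\le2$, and that $y$ is within $O(K\varepsilon)$ of $P_q$.

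In particular $\widehat Q$ is bounded, so the noisy records span $\mathbb R^K$. It is $(2\alpha,O(K\varepsilon))$-good. Apply Propositions 6 and 7 with $g=1$, and take the outputs as the rows of $T$. ∎

**Proof of Theorem 4(b).** We may assume that $g\le1$ is rational. Rescale the sources so that $\mu=\mathbf 1$; this does not change $\Phi$. Let $D_\infty$ be the dual of the support cone, and put $Q_\infty=\{y\in D_\infty:\langle\mathbf 1,y\rangle=1\}$. Since $\mathbf 1$ is interior to the support cone, $Q_\infty$ generates $D_\infty$. The proof of Lemma 5 gives $Q_\infty\subseteq P_{1+g}$.

By the ergodic theorem, almost surely the sample mean $\bar w_n$ tends to $\mathbf 1$ and the sample is dense in the support. In particular the data eventually have rank $K$. We can then fix the selected columns and the linear map that reconstructs the other columns from them.

Let $Q_n$ be the sample polytope. It contains $e_k/\bar w_{n,k}$, which tends to $e_k$. Now take any $y_n\in Q_n$. Every limit point $u$ of $y_n/\|y_n\|$ is a unit vector in $D_\infty$, so $\langle\mathbf 1,u\rangle\ge1$. Since $\langle\bar w_n,y_n\rangle=1$, the sequence $y_n$ is bounded, and its limit points lie in $Q_\infty$. Hence $Q_n$ is $(1+g,\varepsilon_n)$-good with $\varepsilon_n\to0$.

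Apply Proposition 7 in exact arithmetic, with $\beta=n^{-2}$ and the exact oracle ($\alpha=1$) given by vertex enumeration. If the cone is $CK^{1/3}$-scattered, the oracle of Proposition 6 can be used instead.

By Borel–Cantelli, the outputs converge almost surely to the rows of $A^{-1}$, up to order. So the estimates of $H$ and $\Phi$ converge. Two admissible models with the same data law have the same rank and admit a common $g$. They give the estimator the same limit, which proves identifiability. ∎

## 6. Proof of Theorem 2

For stochastic $W$, the center $\mathbf 1$ of the scattering ball need not be a multiple of the mean record, and it is unknown. What we know is the dual vector $\ell$ with $\langle x_i,\ell\rangle=1$ for all $i$. In hidden coordinates, $\ell=\sum_ke_k$. We use a sampled analogue of the inscribed ellipsoid of [9].

Let $\mathcal C=\operatorname{cone}(x_i)$. For a finite list $V$ of vectors, define the linear program
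$$F(V)=\min\{\langle z,\ell\rangle:\ z-v\in\mathcal C\text{ for all }v\in V\}.$$
The function $F$ is convex and positively homogeneous in $V$. Let $z(V)$ be the coordinatewise maximum of $V$ in hidden coordinates. Every feasible $z$ satisfies $z\ge z(V)$, so
$$F(V)\ge\sum_k\max_{v\in V}v_k.\tag{5}$$

Call $V$ *tame* if there is $\rho>0$ with $\|z(V)-v-\rho\mathbf 1\|<\rho q$ for all $v\in V$. In that case scattering makes $z(V)$ feasible. It is then the unique optimum, and (5) is an equality.

**One tame list suffices.** Suppose $V$ is tame, and compute $z(V)$. For each $v\in V$, the cone $\mathcal C$ coincides with the orthant near $z(V)-v$. Therefore
$$\{y\in D:\langle z(V)-v,y\rangle=0\}=\operatorname{cone}\{e_k:v_k=z(V)_k\}.$$
The intersection of this cone with $Q$ is empty or a simplex, and the vertices of a simplex can be listed by linear programming. Every $k$ occurs for some $v$. This gives all the $e_k$ up to scale, and $\sum_ke_k=\ell$ fixes the scales. It remains to construct a tame list.

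**Gaussian clouds.** Choose absolute constants in this order: $c_2$ small, then $C_1$ large, then $C_2$ large. Put
$$\delta=c_2/K^2,\qquad T=\lceil C_1K\delta^{-2}\log(1/\delta)\rceil,\qquad m=\lceil Ke^{C_2K/q^2}\rceil.$$
A *cloud* $\Gamma$ consists of $m$ independent standard Gaussian vectors in $\mathbb R^K$. Let $\rho=\Omega(\sqrt{\log m})$ be the expected maximum of $m$ independent standard normal variables.

We use two standard facts about an $L$-Lipschitz function of a standard Gaussian vector. Its variance is at most $L^2$. It exceeds its mean by $Lt$ with probability at most $e^{-t^2/2}$.

**Lemma 11.** Suppose all singular values of $R$ are within $1/(4\sqrt K)$ of one. Then the list with hidden coordinates $R\Gamma$ is tame with probability at least $1-1/(100T)$.

*Proof.* Put $z=z(R\Gamma)$, and let $R_k$ be row $k$ of $R$. Then $\mathbb Ez_k=\rho\|R_k\|$, so $\|\mathbb Ez-\rho\mathbf 1\|\le\rho/4$. The map $\Gamma\mapsto z$ is 2-Lipschitz. Each $z_k$ thus has variance at most 4, and $\mathbb E\|z-\mathbb Ez\|\le2\sqrt K$.

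Let $t=\sqrt{2\log(100T(m+1))}$. With the stated probability, $\|z-\mathbb Ez\|$ and all $\|v\|$ for $v\in R\Gamma$ are at most $2(\sqrt K+t)$. Then
$$\|z-v-\rho\mathbf 1\|\le\rho/4+4(\sqrt K+t)=\rho/4+O(\sqrt K+\sqrt{\log m}).$$
On the other hand, $\rho q=\Omega(\max\{\sqrt{C_2K},\,q\sqrt{\log m}\})$. For large $C_2$ and $q\ge C$, the displayed bound is less than $\rho q$. ∎

**Finding the right shape.** Draw independent clouds $\Gamma_1,\dots,\Gamma_T$, and define
$$f(u)=\frac1{\rho T}\sum_{t=1}^T\max_{v\in\Gamma_t}\langle u,v\rangle .$$
For a unit vector $u$, this has mean one and is $1/(\rho\sqrt T)$-Lipschitz in the Gaussian variables. With probability at least $0.99$, it is within $\delta$ of one throughout a $\delta$-net of the sphere of size at most $(3/\delta)^K$. Since $f$ is sublinear, this implies
$$(1-4\delta)\|u\|\le f(u)\le(1+4\delta)\|u\|\quad\text{for all }u.\tag{6}$$

In the observed coordinates, solve the convex program
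$$\min\ G(B)=\frac1{\rho T}\sum_tF(B\Gamma_t)\quad\text{subject to}\quad B\succ0,\ \det B\ge1$$
to within a factor $1+\delta$. Call the solution $\widehat B$.

Let $a=|\det A|^{1/K}$. The matrix $B_0=(AA^\top)^{1/2}/a$ is feasible, and $aA^{-1}B_0$ is orthogonal. Tameness is invariant under positive scaling. So by Lemma 11, all the lists $B_0\Gamma_t$ are tame with probability at least $0.99$. Equality in (5), together with (6), gives $aG(B_0)\le(1+4\delta)K$.

Put $R=aA^{-1}\widehat B$, with singular values $s_k$. Then $\prod_ks_k\ge1$. By (5) and (6),
$$aG(\widehat B)\ge(1-4\delta)\sum_k\|R_k\|\ge(1-4\delta)\sum_ks_k.$$
The last step is the triangle inequality for the nuclear norm. Consequently
$$\sum_k(s_k-1-\log s_k)=O(\delta K)=O(c_2/K).$$
For small $c_2$, the matrix $R$ satisfies the hypothesis of Lemma 11. For a fresh cloud $\Gamma$, the list $\widehat B\Gamma$ is then tame with probability at least $0.99$.

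**Running time.** The rows of $A^{-1}$ generate extreme rays of $D$ and sum to $\ell$, so $A$ has polynomial bit size. The lower bound on $G$ just proved holds for every feasible matrix. It confines near-minimizers to a ball of radius $2^{\mathrm{poly}}$, and it bounds the optimum below by $2^{-\mathrm{poly}}$.

Values and subgradients of $G$ come from linear programs. The ellipsoid method therefore runs in time polynomial in $m$ and the input size. The Gaussian estimates have slack, so the samples may be rounded to polynomially many bits. ∎

## 7. Proof of Theorem 3

Consider the problem of finding the satisfying assignment of a 3-CNF formula that is promised to have exactly one. A randomized polynomial-time algorithm for it implies $\mathrm{NP}=\mathrm{RP}$ [21]. An algorithm that is subexponential in the number of variables contradicts the randomized exponential time hypothesis [22].

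We use the classical device of cutting vertices off a cube. A symmetry then turns the one satisfying assignment into a complete orthogonal basis.

**The records.** Take the least $K=2^m\ge4$ such that the formula has at most $K-m-1$ variables. Pad to exactly this number with variables fixed by unit clauses. Then $K$ is linear in the original number of variables.

Index the coordinates of $\mathbb R^K$ by subsets $a\subseteq[m]$, with standard basis $u_a$. Index the variables, which take values $\pm1$, by the subsets with $|a|\ge2$. A sign vector $y$ with $y_\emptyset=1$ encodes the assignment
$$s_a(y)=y_a\prod_{j\in a}y_{\{j\}}.$$

Whether $s(y)$ satisfies a given clause depends only on the coordinates in a set $T$, consisting of the $m$ singletons and the indices of the clause's variables. Here $3\le|T|\le m+3$. For every clause, and every pattern $\sigma\in\{\pm1\}^T$ that violates it, create the record
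$$u_\emptyset-\frac1{|T|-2}\sum_{a\in T}\sigma_au_a .$$
This gives at most $8K$ records per clause. Also create the records $u_\emptyset\pm u_a$ for all $a\ne\emptyset$.

For $k\subseteq[m]$, let $\chi_k(a)=(-1)^{|k\cap a|}$. Coordinatewise multiplication by $\chi_k$ preserves $s(y)$, so it permutes the records. Their mean is therefore $u_\emptyset$. The polytope $Q$ is given by
$$y_\emptyset=1,\qquad|y_a|\le1,\qquad\sum_{a\in T}\sigma_ay_a\le|T|-2\quad\text{for every violating pattern}.$$
A sign vector with $y_\emptyset=1$ lies in $Q$ exactly when it encodes a satisfying assignment.

**The factorization.** Let $s^*$ be the unique solution, extended by $s^*_a=1$ for $|a|\le1$. The sign vectors in $Q$ are exactly the $K$ vectors
$$y^k=(\chi_k(a)s^*_a)_a.$$
They are mutually orthogonal, have squared norm $K$, and sum to $Ku_\emptyset$. Each record therefore satisfies
$$x_i=\sum_kW_{ik}\,y^k,\qquad W_{ik}=\langle x_i,y^k\rangle/K\ge0.$$
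The rows of $W$ sum to one, and its columns have mean $1/K$. So $W$ is stochastic and $KW$ is balanced.

Form $Y$ by applying the injective linear map $x\mapsto(x_\emptyset+x_a,\ x_\emptyset-x_a)_{a\neq\emptyset}$ to the records. This does not use $s^*$. Then $Y=WH$, where $H$ has rank $K$ and entries $1\pm y^k_a\in\{0,2\}$. Any one row of $H$ reveals some $y^k$, and hence $s^*$.

**Scattering.** In the hidden coordinates of the balanced matrix $KW$, the vector $y^k$ becomes $e_k$, and the norm of $y$ becomes $\|y\|/\sqrt K$. By Lemma 5, to obtain $q=\sqrt{K/(K-1)}$ it suffices to show that
$$Q\subseteq\operatorname{conv}\big(\{y^k\}_k\cup\{y:\|y\|^2\le K-1\}\big).$$

For $y\in Q$, put $\Delta=\sum_a(1-|y_a|)$. If $\Delta\ge1$, then $\|y\|^2\le\sum_a|y_a|\le K-1$.

Suppose $\Delta<1$. The signs of $y$ cannot match a violating pattern, since that would give $\sum_{a\in T}\sigma_ay_a>|T|-1$. Hence $\operatorname{sign}(y)=y^k$ for some $k$. If $\Delta=0$, then $y=y^k$. Otherwise write
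$$y=(1-\Delta)y^k+\Delta y',\qquad y'=y^k+(y-y^k)/\Delta .$$
The numbers $|y'_a|=1-(1-|y_a|)/\Delta$ lie in $[0,1]$ and sum to $K-1$. So $\|y'\|^2\le K-1$, as required.

The instance has polynomial size, and recovering its factorization finds $s^*$. Both hardness claims follow. ∎

## 8. What remains open

The upper and lower bounds agree to a factor $1+o(1)$ in purity. On the finer scale $q$ there is a gap: we do not know the complexity for constant $q>1$, or more generally between our hardness bound and $K^{1/4}$. By Proposition 7, any improvement to Proposition 6 lowers the threshold in Theorem 1. We also do not know whether the range of Theorem 1 is attainable in the stochastic normalization. Finally, Theorem 4(a) covers small adversarial errors. It does not give consistency under measurement noise of fixed size.
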